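# Graph products in topological full groups: a short proof with involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo proved that a countable graph product of groups with linear periodic look-ahead embeds, with bounded look-ahead, in the topological full group of any full shift. In particular, every countable right-angled Artin group embeds there, and hence in the Brin–Thompson group $2V$. We give a short, self-contained proof of the full theorem. Salo's conveyor-belt construction is replaced by a product of involutions, each of which swaps the two ends of certain words $10\cdots01$. The proof gives look-ahead zero, even for infinite graphs.

## 1. The theorem

An *alphabet* is a finite set $A=\{0,1,\dots\}$ with at least two letters. The shift on $A^{\mathbb Z}$ is $\sigma(x)_i=x_{i+1}$. A point $y$ has *period* $p\ge1$ if $\sigma^py=y$; the period need not be minimal.

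The *topological full group* $[[A^{\mathbb Z}]]$ consists of the homeomorphisms $g$ of the form $g(x)=\sigma^{c_g(x)}(x)$, where the *cocycle* $c_g:A^{\mathbb Z}\to\mathbb Z$ is continuous. Since aperiodic points are dense, $c_g$ is determined by $g$, and
$$c_{gh}(x)=c_g(hx)+c_h(x).\tag{1}$$

Let $\alpha:\mathbb N\to\mathbb N$ satisfy $\alpha(0)=0$. Following Salo [6], we say that a subgroup $H\le[[A^{\mathbb Z}]]$ has

- *look-ahead* $\alpha$ if for every $1\ne g\in H$ there are $n\ge1$ and a cylinder $\{x:x_{[-n,n]}=w\}$ on which $c_g$ has a constant value $d$ with $n\le|d|+\alpha(|d|)$;
- *periodic look-ahead* ("plook-ahead") $\alpha$ if for every $1\ne g\in H$ there are $n\ge1$ and a point $y$ of period at most $2n+1$ such that $d=c_g(y)$ satisfies $n\le|d|+\alpha(|d|)$.

We call $\alpha$ *linear* if $\alpha(k)\le Ck+C$ for some $C\in\mathbb N$ and all $k$.

Let $\Gamma$ be a simple graph with a group $G_v$ at each vertex $v$. The *graph product* is the free product of the $G_v$ modulo the relations $[G_u,G_v]=1$ for adjacent $u,v$. If every $G_v$ is $\mathbb Z$, it is a *right-angled Artin group* (RAAG).

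**Theorem.** *Let $\Gamma$ be a countable simple graph. For each vertex $v$, let $G_v\le[[A_v^{\mathbb Z}]]$ have linear periodic look-ahead, where the alphabet and the linearity constant may depend on $v$. Then, for every alphabet $\Sigma$, the graph product $G$ embeds in $[[\Sigma^{\mathbb Z}]]$ with bounded look-ahead. In fact one can take $\alpha\equiv0$.*

### Previous work

Belk, Bleak and Matucci [1] and Kato [4] embedded each finitely generated RAAG in a Brin–Thompson group $nV$, with $n$ depending on the graph. Salo [6, Theorem 3] proved the theorem above, apart from its last sentence, and deduced that $n=2$ always suffices.

Le Boudec, Matte Bon and Salo [5, Proposition 2.13] later gave an elementary argument along the same lines for abstract actions of graph products. It shows that finitely generated RAAGs have faithful actions of linear growth. It avoids the technicalities of [6] by leaving the full-group setting, so it does not give the embedding. I know of no proof of the full theorem other than Salo's.

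### What is new

The contribution is the proof. Look-ahead zero is a small by-product.

We keep three ideas from [6]: the simulation formula (4) below, commutation through disjoint supports, and testing an element on a chain of cycles indexed by greedily chosen factors. Most of the work in [6] goes into building the maps $f_v$ that appear in (4), and fitting periodic points onto their cycles. We replace that part.

Our $f_v$ is a product of involutions, so it lies in the full group automatically. Its orbits on general configurations never need to be described. The fitting is done by one lemma about transpositions of a finite path. Section 5 gives a detailed comparison.

Obtaining involutions from a proper edge colouring is a classical device; see van Douwen [7] and Elek and Monod [3]. The proof below does not rely on any cited result.

## 2. A lemma about paths

Products of maps act from right to left.

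**Lemma.** *Let $N,q\ge2$ and $d$ be integers with $2|d|\le q\le N|d|$. The edges of the path with vertices $0,1,\dots,q-1$ can be given phases in $\mathbb Z/N\mathbb Z$, different for consecutive edges, with the following property. If $s_t$ swaps the two ends of every edge of phase $t\bmod N$, then*
$$f=s_N\cdots s_2s_1$$
*is a $q$-cycle and $f^d(0)=q-1$.*

*Proof.* Let $e\in\{0,\dots,q-1\}$ be the residue of $d$ modulo $q$. The numbers $e$ and $q-e$ are $|d|$ and $q-|d|$ in some order, so both are at least $|d|\ge q/N$. Hence $q\le eN\le(N-1)q$, and we can choose integers
$$0=t_0<t_1<\dots<t_q=eN\qquad\text{with }t_{i+1}-t_i<N.$$
For $1\le i\le q-1$, give the edge $\{i-1,i\}$ the phase $t_i\bmod N$. Consecutive phases are different.

The permutation $f$ is a product of the $q-1$ transpositions $(i-1\;\;i)$, each used once. Each of them merges two cycles of the product of the preceding ones, because the preceding ones preserve $\{0,\dots,i-1\}$. So $f$ is a $q$-cycle (a classical observation [2]), and
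$$f^d=f^e=s_{eN}\cdots s_2s_1.$$

Follow the vertex $0$ through this product.

- For $t_i<t<t_{i+1}$, the factor $s_t$ fixes $i$, since $t$ is congruent to neither $t_i$ nor $t_{i+1}$ modulo $N$.
- For $1\le i\le q-1$, the factor $s_{t_i}$ takes $i-1$ to $i$.
- The last factor $s_{t_q}$ fixes $q-1$, whose only edge has phase $t_{q-1}$.

Thus $f^d(0)=q-1$. ∎

For example, if $N=3$, $q=5$ and $d=2$, we may take the $t_i$ to be $0,1,2,3,4,6$. Then $s_1=(0\;1)(3\;4)$, $s_2=(1\;2)$, $s_3=(2\;3)$, and $f=(0\;3\;4\;2\;1)$.

## 3. Proof of the theorem

We first put the hypothesis in the form needed by the lemma. For each $v$ there is an integer $N_v\ge2$ such that every $1\ne g\in G_v$ has a point $y\in A_v^{\mathbb Z}$, of some period $q$, with
$$2|d|\le q\le N_v|d|,\qquad d=c_g(y).\tag{2}$$
Indeed, let $C$ be the linearity constant of $G_v$, and take $y$ and $n$ from the definition of periodic look-ahead. Then $d\ne0$, because $\alpha(0)=0$. So $y$ has a period $p\le2n+1\le(4C+3)|d|$. The least multiple $q$ of $p$ with $q\ge2|d|$ satisfies (2) with $N_v=4C+5$.

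Put $X=\Sigma^{\mathbb Z}$.

### Step 1. The involutions

A *tile* is a quadruple $(v,t,a,b)$, where $v$ is a vertex of $\Gamma$ (the *colour*), $t\in\mathbb Z/N_v\mathbb Z$ (the *phase*), and $a,b\in A_v$. There are finitely many tiles of each colour, and countably many in all. Assign to the tiles distinct integer *lengths*, all at least $2$. Two tiles *clash* if their colours are adjacent in $\Gamma$, or if they have the same colour and the same phase.

A *gap* in $x\in X$ is an interval $[i,i+\ell]$, with $\ell\ge1$, on which $x$ reads $10^{\ell-1}1$. We call $\ell$ its length. If $\ell$ is the length of a tile, the gap *carries* that tile and has its colour and phase. Distinct gaps can meet only in a common end.

A gap carrying a tile is *active* unless it shares an end with another gap, of smaller or equal length, that carries a clashing tile. Two facts are immediate.

**(A)** Distinct active gaps with clashing tiles are disjoint.

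**(B)** Whether $[i,i+\ell]$ is an active gap depends only on the word $x_{[i-\ell,\,i+2\ell]}$.

Define
$$s_{v,t}(x)=\begin{cases}\sigma^kx&\text{if $0$ and $k$ are the two ends of an active gap of colour $v$ and phase $t$,}\\ x&\text{if there is no such }k\in\mathbb Z.\end{cases}$$
By (A), this is a well-defined involution. Only finitely many lengths have colour $v$, so by (B) its cocycle is continuous. Hence
$$f_v=s_{v,N_v}\cdots s_{v,2}\,s_{v,1}\in[[X]].$$

Let $X_v$ be the set of points in which $0$ is an end of an active gap of colour $v$. Then $f_v$ is the identity outside $X_v$, and (A) gives
$$X_u\cap X_v=\varnothing\quad\text{whenever $u$ and $v$ are adjacent.}\tag{3}$$

### Step 2. The homomorphism

Say that a gap carrying $(v,t,a,b)$ *writes* $a$ at its left end and $b$ at its right end. Let $\lambda_v(x)\in A_v$ be the largest letter written at position $0$ by a gap of colour $v$, or $0$ if there is none. The function $\lambda_v$ is continuous. For $g\in G_v$, define
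$$\pi_v(x)=\bigl(\lambda_v(f_v^nx)\bigr)_{n\in\mathbb Z}\in A_v^{\mathbb Z},\qquad \hat g(x)=f_v^{\,c_g(\pi_v(x))}(x).\tag{4}$$

We have $\pi_vf_v=\sigma\pi_v$, and therefore $\pi_v\hat g=g\pi_v$. With (1), this gives $\hat g\hat h=\widehat{gh}$ for $g,h\in G_v$. Also $\hat1=\mathrm{id}$. Since $c_g\circ\pi_v$ is continuous, $\hat g$ agrees with a power of $f_v$ on each piece of a finite clopen partition. So $g\mapsto\hat g$ is a homomorphism $G_v\to[[X]]$.

Its image acts trivially outside $X_v$. By (3), the images of $G_u$ and $G_v$ commute when $u$ and $v$ are adjacent. These homomorphisms therefore extend to a homomorphism $G\to[[X]]$, which we also write $g\mapsto\hat g$.

### Step 3. Every nontrivial element crosses a word

For each $1\ne h\in G_v$, choose $y,q,d$ as in (2) and apply the lemma with $N=N_v$. Label the vertex $f^n(0)$ of the path by $y_n$, for $n\in\mathbb Z$. Every vertex gets exactly one label, since $f$ is a $q$-cycle and $y$ has period $q$. Each edge now determines a tile
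$$(v,\ \text{its phase},\ \text{the label of its left end},\ \text{the label of its right end}).$$
Call this sequence of $q-1\ge1$ tiles the *track* of $h$.

Now let $1\ne g\in G$. Write $g=g_r\cdots g_1$ with $g_i\in G_{v_i}$ and $r$ minimal, so that no factor is trivial. Call $v_i$ the colour of $g_i$. Mark $g_1$. Then go through $g_2,\dots,g_r$ in order, marking a factor whenever its colour is not adjacent to the colour of the most recently marked factor.

Let $h_1,\dots,h_m$ be the marked factors, and $u_1,\dots,u_m$ their colours. Consecutive colours $u_j,u_{j+1}$ are non-adjacent by construction. They are also distinct. Otherwise $h_j$, which commutes with all the factors between it and $h_{j+1}$, could be merged with $h_{j+1}$, contradicting minimality.

Write out the tracks of $h_1,\dots,h_m$ from left to right as one sequence of consecutive gaps. Let the track of $h_j$ occupy $[k_{j-1},k_j]$, where
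$$0=k_0<k_1<\dots<k_m=M.$$
Put an extra $1$ at each of the positions $-1$ and $M+1$. This defines a cylinder $U$ on the coordinates $[-1,M+1]$.

Let $x\in U$ be aperiodic. Every gap in $[0,M]$ is active. Indeed, consecutive gaps within a track have the same colour and different phases, and consecutive tracks have distinct, non-adjacent colours. The two outer gaps have length $1$ and carry no tile.

We follow $x$ through the product $\hat g_r\cdots\hat g_1$.

*The marked factor $\hat h_j$ takes $\sigma^{k_{j-1}}x$ to $\sigma^{k_j}x$.* Let $u=u_j$, and let $y,q,d,f$ be the data chosen for $h_j$. As $k$ runs through the ends of the gaps in the track of $h_j$, we get $q$ distinct points $\sigma^kx$. Identify them, in order, with the vertices $0,\dots,q-1$ of the path. No other gap of colour $u$ touches this track. So on these points $s_{u,t}$ acts as $s_t$, the map $f_u$ acts as $f$, and $\lambda_u$ returns the labels. Hence $\pi_u(\sigma^{k_{j-1}}x)=y$. By (4), $\hat h_j$ sends the vertex $0$ to $f^d(0)=q-1$, as claimed.

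*The unmarked factors that follow $h_j$, up to the next marked factor or the end of the product, fix $\sigma^{k_j}x$.* Their colours are adjacent to $u_j$, and $\sigma^{k_j}x\in X_{u_j}$. So this follows from (3).

Therefore $\hat g(x)=\sigma^Mx$. Aperiodic points are dense in $U$, so
$$c_{\hat g}=M\ge2\quad\text{on all of }U.$$
In particular $\hat g\ne1$, and the homomorphism is injective. Since $U$ contains a cylinder on $[-(M+1),M+1]$, the image has look-ahead bounded by $1$.

Finally, consider the conjugate embedding $g\mapsto\sigma\hat g\sigma^{-1}$. The cocycle of $\sigma\hat g\sigma^{-1}$ equals $M$ on $\sigma U$, which is a cylinder on $[-2,M]\subseteq[-M,M]$. Taking $n=M$ in the definition shows that this embedding has look-ahead zero. ∎

## 4. Consequences

We recover Theorems 1 and 2 of [6].

**Corollary 1.** *Every countable RAAG embeds in $[[\Sigma^{\mathbb Z}]]$ for every alphabet $\Sigma$, and in $2V$.*

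*Proof.* The group $\langle\sigma\rangle\cong\mathbb Z$ has periodic look-ahead zero: the cocycle of $\sigma^d$ is constantly $d$, so we may take $n=1$ and $y$ constant. Hence the theorem applies.

Cutting a sequence at the origin identifies $\{0,1\}^{\mathbb Z}$ with $\{0,1\}^{\mathbb N}\times\{0,1\}^{\mathbb N}$. An element of $[[\{0,1\}^{\mathbb Z}]]$ then acts by prefix replacement in both coordinates on each piece of a finite partition into cylinders. So it belongs to $2V$. ∎

**Corollary 2.** *The class of groups that embed in $[[\Sigma^{\mathbb Z}]]$ with bounded look-ahead does not depend on $\Sigma$. It is unchanged if "bounded" is replaced by "linear" or "zero", and, in each case, if look-ahead is replaced by periodic look-ahead.*

*Proof.* Look-ahead $\alpha$ implies periodic look-ahead $\alpha$: repeat the word $w$ periodically. So look-ahead zero is the strongest of these conditions, and linear periodic look-ahead is the weakest. Apply the theorem to a graph with one vertex. ∎

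**The RAAG embedding explicitly.** For RAAGs, neither the lemma nor the labels are needed. Take the vertices of $\Gamma$ to be positive integers, and give gaps of lengths $2v$ and $2v+1$ the colour $v$. Such a gap is active unless it touches another gap of the same length, or a shorter gap of adjacent colour. Let $\rho_\ell$ be the involution that swaps the ends of the active gaps of length $\ell$. The embedding is
$$v\longmapsto\rho_{2v+1}\,\rho_{2v}.$$
The $d$-th power of this element is an alternating product of $2|d|$ involutions. As its track, take gaps of the corresponding $2|d|$ lengths, in the order in which the involutions act. Each involution then crosses one gap, and the rest of Step 3 is unchanged.

## 5. Comparison with the original proof

The cycles of $f_v$ play the role of Salo's conveyor belts. The table shows what replaces each part of the proof of [6, Theorem 3].

| Task | In [6] | Here |
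|---|---|---|
| Encode the data | An infinite mutually unbordered family of words | Lengths of runs of zeros |
| Construct $f_v$ | Belts with top and bottom cells, wired in opposite directions and joined at the ends | A product of involutions |
| Link cycles of different colours | "Precells" are relocated to "shared cells" in neighbouring blocks, according to the side and an order on the vertices | Consecutive gaps already share an end; in a clash, the longer gap is switched off (both, if equal) |
| Fit a periodic point onto a cycle | Reduction to even cocycles, then allocation of cells among blocks, with cases by size and sign | The lemma, with no cases |
| Bound the look-ahead for infinite graphs | Prove a linear bound, then apply the theorem a second time | Read off from the cylinder $U$ |
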